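\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\dtt}{\frac{d}{dt}}
\newcommand{\ls}{\lesssim}
\newcommand{\mt}{\mathbb{T}^2}
\newcommand{\n}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
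\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bE}{\bar{\mathsf{E}}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sW}{\mathsf{W}}

\title[The inviscid resistive plasma-vacuum interface]{A short proof of global well-posedness for the inviscid resistive plasma-vacuum interface problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35R35, 76B03, 76W05}
\keywords{Free boundary problems; Plasma-vacuum interface; MHD; Surface tension; Good unknowns}

\begin{document}

\begin{abstract}
We study a layer of incompressible, inviscid and resistive plasma lying below a vacuum, with surface tension on the interface and a uniform magnetic field transversal to the layer. Wang and Xin proved that small perturbations of the equilibrium exist for all time and decay almost exponentially. We give a short, self-contained proof of their theorem, for the same data and in the same norms. The differentiated velocity and magnetic field are corrected by an explicit curl and an explicit gradient, so that they satisfy the constraints exactly. The interior pressure and the vacuum electric field then drop out, and one energy inequality gives the top-order bound, the decay and the uniqueness. Solutions are constructed by mollifying the kinematic and dynamic boundary conditions. No existence theorem for a free boundary problem is used.
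\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Formulation in Eulerian coordinates}

Let $\Omega=\mt\times(-1,1)$, where $\mathbb T=\mathbb R/\mathbb Z$, and let $\Sigma_\pm=\mt\times\{\pm1\}$. A moving graph $\Sigma(t)=\{y_3=\eta(t,y_h)\}$ divides $\Omega$ into a plasma region $\Omega_-(t)$ below it and a vacuum region $\Omega_+(t)$ above it. The subscript $h$ refers to the two horizontal components. The magnetic field in both regions is written $\bar B+b$, where $\bar B$ is a constant vector with $\bar B_3\neq0$. With $u$ the velocity and $p$ the pressure of the plasma, the equations are
\begin{equation}\label{euler}
\begin{cases}
\dt u+u\cdot\nabla u+\nabla p=\curl b\times(\bar B+b),\quad \Div u=0&\text{in }\Omega_-(t)\\
\dt b=\curl E,\quad E=u\times(\bar B+b)-\kappa\curl b,\quad \Div b=0&\text{in }\Omega_-(t)\\
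\curl b=0,\quad\Div b=0&\text{in }\Omega_+(t)\\
\dt\eta=u\cdot\n,\quad p=-\sigma H,\quad [b]=0&\text{on }\Sigma(t)\\
u_3=b_3=0,\quad E_h=0&\text{on }\Sigma_-\\
b_h=0&\text{on }\Sigma_+.
\end{cases}
\end{equation}
Here $\kappa>0$ is the resistivity, $\sigma>0$ is the surface tension, $[b]$ is the jump of $b$, and
\[
\n=(-\nabla_h\eta,1),\qquad H=\Div_h\mathfrak a(\nabla_h\eta),\qquad \mathfrak a(q)=q/\sqrt{1+|q|^2}.
\]
The sum of the kinetic, magnetic and surface energies decreases at the rate $\kappa\int_{\Omega_-(t)}|\curl b|^2$. Thus only the current is dissipated directly.

\subsection{Related works}

Wang and Xin \cite{WX} proved that \eqref{euler} is globally well-posed near the equilibrium. Theirs is the only proof known to us. They had earlier treated a two-dimensional model \cite{WX2}, and later a compressible fluid in a fixed strip \cite{WXc}. For local results on related interface problems see \cite{PS} (viscous and resistive), \cite{Z} (compressible and resistive) and \cite{SWZ,LX} (ideal). Cai \cite{C} has recently obtained global stability for an ideal plasma in two dimensions.

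Three ideas of \cite{WX} are kept here, and are proved again in Sections \ref{sec_imp} and \ref{sec_glob}. They are the recovery of velocity dissipation by integration along $\bar B$, the damping of the horizontal vorticity, and the time-weighted induction, which is a relative of the two-tier method of Guo and Tice \cite{GT}.

Our other tools also have precedents. The Piola transform was used for free surfaces by Beale \cite{B}, and for the magnetic field in \cite{PS,WX}. Our corrected unknowns are variants of the good unknown of Alinhac \cite{A}; see \cite{MR,WXv,LZ} for its use at a free surface. Test fields that are curl free in the insulator go back to Ladyzhenskaya and Solonnikov \cite{LS} and are standard for eddy currents \cite{AV}. Horizontal smoothing of a free boundary was used by Coutand and Shkoller \cite{CS}, and correctors that preserve the initial time derivatives appear in \cite{WX}. Treating the Euler equations as a transport equation with a lower-order pressure is classical; compare \cite{BB}.

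%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Reformulation in flattening coordinates}

Let $\Omega_-=\mt\times(-1,0)$, $\Omega_+=\mt\times(0,1)$ and $\Sigma=\mt\times\{0\}$. For a function $f$ on $\Sigma$, let $\bar f$ be its cut-off Poisson extension to $\Omega$, which vanishes on $\Sigma_\pm$; see \eqref{ext}. As in \cite{WX}, the interface is flattened by the map $x\mapsto(x_h,\varphi)$ with $\varphi=x_3+\bar\eta$. Put
\[
J=\p_3\varphi,\qquad \p_3^\varphi=J^{-1}\p_3,\qquad \p_i^\varphi=\p_i-\p_i\bar\eta\,\p_3^\varphi\quad(i=t,1,2),
\]
and write $j=\curl^\varphi b$ and $F=j\times(\bar B+b)$. Then \eqref{euler} becomes
\begin{equation}\label{mhd}
\begin{cases}
\dt^\varphi u+u\cdot\nabla^\varphi u+\nabla^\varphi p=F,\quad \Div^\varphi u=0&\text{in }\Omega_-\\
\dt^\varphi b=\curl^\varphi E,\quad E=u\times(\bar B+b)-\kappa j,\quad\Div^\varphi b=0&\text{in }\Omega_-\\
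j=0,\quad \Div^\varphi b=0&\text{in }\Omega_+\\
\dt\eta=u\cdot\n,\quad p=-\sigma H,\quad[b]=0&\text{on }\Sigma\\
u_3=b_3=0,\quad E_h=0&\text{on }\Sigma_-\\
b_h=0&\text{on }\Sigma_+,
\end{cases}
\end{equation}
with initial data $u_0,b_0$ on $\Omega_-$ and $\eta_0$ on $\Sigma$.

A vector field $w$ can be pulled back as a two-form or as a one-form. This gives two matrices, both affine in $\nabla\bar\eta$:
\begin{equation}\label{LM}
Lw=w+\nabla\bar\eta\times(w\times e_3)=(Jw_h,\ w_3-w_h\cdot\nabla_h\bar\eta),\qquad Mw=w+w_3\nabla\bar\eta .
\end{equation}
We have $M^TL=JI$, so $\mu=LM^{-1}$ is symmetric and positive. Direct computation gives $M\nabla^\varphi p=\nabla p$ and
\begin{equation}\label{piola}
\begin{aligned}
L\curl^\varphi w&=\curl Mw=\curl w+\nabla w_3\times\nabla\bar\eta,\\
J\Div^\varphi w&=\Div Lw=\Div w-\nabla\bar\eta\cdot\curl(w\times e_3).
\end{aligned}
\end{equation}
On $\Sigma_\pm$ we have $(Lw)_3=w_3$ and $(Mw)_h=w_h$, and on $\Sigma$ we have $(Lw)_3=w\cdot\n$. Throughout the paper
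\[
v=Lu,\qquad \hh=Mb,\qquad \beta=Lb=\mu\hh .
\]

\subsection{Statement of the results}

The norm of $H^k(\Omega_-)$ is $\norm\cdot_k$, and that of $H^s(\Sigma)$ is $\abs\cdot_s$. For functions defined on both sides of $\Sigma$, such as $b$, the norms over $\Omega_-$ and $\Omega_+$ are added. We write $\norm f_{k,l}=\sum_{i\le l}\norm{\nabla_h^if}_k$. The energy and the dissipation of \cite{WX} are
\begin{align*}
\cE_n={}&\sum_{i=0}^n\norm{\dt^iu}_{n-i}^2+\sum_{i=0}^{n-1}\Big(\norm{\dt^ib}_{n-i+1}^2+\norm{\dt^ip}_{n-i}^2+\abs{\dt^i\eta}_{n-i+3/2}^2\Big)\\
&+\norm{\dt^nb}_0^2+\abs{\dt^n\eta}_1^2+\abs{\dt^{n+1}\eta}_{-1/2}^2,\\
\mathfrak D_n={}&\sum_{i=0}^{n-1}\norm{\dt^iu}_{n-i-1}^2+\sum_{i=0}^{n-2}\Big(\norm{\dt^ib}_{n-i}^2+\norm{\dt^ip}_{n-i-1}^2+\abs{\dt^i\eta}_{n-i+1/2}^2\Big)\\
&+\sum_{i=0}^n\Big(\norm{\dt^ib}_{1,n-i}^2+\norm{\dt^ib}_{H^{n-i+1}(\Omega_+)}^2\Big)+\abs{\dt^{n-1}\eta}_1^2+\abs{\dt^n\eta}_0^2 .
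\end{align*}

The initial time derivatives, which we denote by $u^{(i)},p^{(i)},b^{(i)},\eta^{(i)}$, are computed recursively from the equations:
\begin{itemize}
\item $p^{(i)}$ from the divergence of the momentum equation, with the Dirichlet condition on $\Sigma$ and the Neumann condition that the momentum equation gives on $\Sigma_-$;
\item $u^{(i+1)}$, $b^{(i+1)}|_{\Omega_-}$ and $\eta^{(i+1)}$ from the three evolution equations;
\item $b^{(i)}|_{\Omega_+}$ from the vacuum equations, the condition on $\Sigma_+$ and the continuity of $b\cdot\n$.
\end{itemize}
The compatibility conditions of order $2N$ are
\begin{equation}\label{compat}
\begin{cases}
\Div^{\varphi_0}u_0=\Div^{\varphi_0}b_0=0\text{ in }\Omega_-,\qquad u_{0,3}=b_{0,3}=0\text{ on }\Sigma_-,\\
[b^{(i)}]\times\n_0=0\text{ on }\Sigma,\qquad E_h^{(i)}=0\text{ on }\Sigma_-,\qquad 0\le i\le 2N-1.
\end{cases}
\end{equation}
The recursion propagates the two divergence constraints and the condition $u_3=0$, and $E_h=0$ propagates $b_3=0$. So \eqref{compat} means that \emph{every line of \eqref{mhd}, differentiated up to $2N-1$ times in $t$, holds at $t=0$}. We use it in this form.

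\begin{thm}\label{main}
Let $\kappa>0$, $\sigma>0$, $\bar B_3\ne0$, and let $N\ge6$ be an integer. There is $\varepsilon_0>0$ with the following property. Suppose that $u_0\in H^{2N}(\Omega_-)$, $b_0\in H^{2N+1}(\Omega_-)$ and $\eta_0\in H^{2N+3/2}(\Sigma)$ satisfy \eqref{compat}, $\int_{\mt}\eta_0=0$ and $\cE_{2N}(0)\le\varepsilon_0$. Then \eqref{mhd} has a global solution, which is unique among solutions with locally bounded $\cE_{2N}$. For all $t\ge0$ and $N+4\le n\le2N$,
\begin{equation}\label{mainest}
(1+t)^{2N-n}\cE_n(t)+\int_0^t(1+s)^{2N-n}\mathfrak D_n(s)\,ds\ls\cE_{2N}(0).
\end{equation}
\end{thm}

\begin{rem}
This contains the main theorem of \cite{WX} (Theorem 2.2 there), in which $N\ge8$. The uniform bound of that theorem is \eqref{mainest} with $n=2N$. Its decay estimate concerns $N+4\le n\le2N-2$, with the smaller weight $(1+t)^{2N-n-1}$ and an energy $\mathfrak E_n\ls\cE_n$. The companion result of \cite{WX} on two plasmas is not considered here.
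\end{rem}

\subsection{Strategy of the proof}

Tangential derivatives $\p^\alpha u$ and $\p^\alpha b$ violate the constraints $\Div^\varphi u=0$ in $\Omega_-$ and $\curl^\varphi b=0$ in $\Omega_+$. In \cite{WX} the defects are paired with derivatives of the pressure and of a vacuum electric field, and these are not controlled when $\p^\alpha=\dt^{2N}$. We test the equations instead with
\begin{equation}\label{good}
Z=\p^\alpha v-\curl(\p^\alpha\bar\eta\,u\times e_3),\qquad Y=\p^\alpha\hh-\nabla(\p^\alpha\bar\eta\,b_3).
\end{equation}
Then $\Div Z=0$ in $\Omega_-$ and $\curl Y=0$ in $\Omega_+$ exactly. By \eqref{LM}, the corrections also cancel the terms containing $\nabla\p^\alpha\bar\eta$. Hence $Z-L\p^\alpha u$ and $Y-M\p^\alpha b$ can be differentiated once more. The resulting inequality, Lemma \ref{key}, applies at every order and to the difference of two solutions. It replaces the two families of tangential estimates in \cite{WX}. No vacuum electric field is introduced, and the full regularity of $p$ and $\eta$ is read off only at the end.

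For existence we insert a mollifier in the kinematic and dynamic conditions. The interface then obeys an ordinary differential equation, the velocity a transport equation, and $\hh$ a variational parabolic equation in a fixed Hilbert space. One application of Schauder's theorem solves this system. The global estimates are proved directly for its solutions, so no separate local estimates for \eqref{mhd} are needed. This replaces the local theory of \cite{WX}, which combines a solver for the free-surface Euler equations with a regularized magnetic problem and two iteration schemes.

\subsection{Notation}

We put $m=2N$. Constants $c,C$ and those implied by $\ls$ depend only on $\kappa,\sigma,\bar B,N$. The symbol $\p^\alpha$, $\alpha\in\mathbb N^{1+2}$, always denotes a derivative in $(t,x_1,x_2)$. The $L^2$ product is $(\cdot,\cdot)$, and $[\p^\alpha,f,g]=\p^\alpha(fg)-f\p^\alpha g-(\p^\alpha f)g$. We set
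\[
\tn f_k^2=\sum_{i=0}^k\norm{\dt^if}_{k-i}^2 .
\]
On a compact time interval, $\X^k$ and $\Y^k$ are the spaces of $f$ such that, for all $i\le k$, $\dt^if$ belongs to $C_tH^{k-i}$ and to $L^2_tH^{k-i}$ respectively. Inequalities between functions of time are meant almost everywhere unless stated otherwise.

\subsection{Organization of the paper}

Section \ref{sec_ell} treats the elliptic systems, and Section \ref{sec_pre} sets up the regularized problem. Its solutions are estimated in Sections \ref{sec_tan}--\ref{sec_glob} and constructed in Section \ref{sec_loc}. Theorem \ref{main} is proved in Section \ref{sec_gwp}. Appendix \ref{app} records the standard linear facts that we use.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hodge-type elliptic systems}\label{sec_ell}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\tn{\nabla\bar\eta}_m$ is assumed small. Let $O$ be $\Omega$ or $\Omega_-$, let $\Gamma$ be one of its two faces, and let $H^1_\Gamma$ consist of the $H^1(O)$ functions vanishing on $\Gamma$. For a vector field $f$, define $\T f\in H^1_\Gamma$ by $(\nabla\T f,\nabla\theta)=(f,\nabla\theta)$ for all $\theta\in H^1_\Gamma$. The operator $\T$ commutes with $\nabla_h$, and $\p_3^2\T f=\Div f-\Delta_h\T f$ away from $\Sigma$. Therefore
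\begin{equation}\label{flat}
\norm{\T f}_{r+1}\ls\norm f_r,\qquad r=0,1,2,\dots
\end{equation}

\begin{prop}\label{divcurl}
In each of the following cases, if the right side is finite then $w\in H^1(O)$ and the estimate holds.
\begin{enumerate}
\item For $O=\Omega$, $1\le r\le m+1$, and $w\in L^2(O)$ with $w_3=0$ on $\Sigma_-$ and $w_h=0$ on $\Sigma_+$,
\[
\norm w_r\ls\norm{\curl Mw}_{r-1}+\norm{\Div Lw}_{r-1}.
\]
Here the curl and the divergence are distributions on all of $\Omega$.
\item For $O=\Omega_-$, $1\le r\le m$ and $w\in L^2(O)$,
\[
\norm w_r\ls\norm{\curl Mw}_{r-1}+\norm{\Div Lw}_{r-1}+\abs{(Lw)_3}_{r-1/2}+\norm{w_h}_{H^{r-1/2}(\Sigma_-)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
In a $C^{1,1}$ domain, an $L^2$ field whose curl and divergence are in $L^2$ and whose normal or tangential trace is in $H^{1/2}$ belongs to $H^1$ \cite[Section 2]{ABDG}. Applying this locally in Eulerian coordinates gives $w\in H^1(O)$.

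In case (1), \eqref{piola} shows that $(\curl w,\Div w)=f+\mathcal Kw$. Here $\norm f_{r-1}$ is bounded by the right side, and $\mathcal K$ has small norm both from $H^1$ to $L^2$ and from $H^r$ to $H^{r-1}$. In case (2) the same is true once $w$ is replaced by $(w_h,(Lw)_3)$ minus an $H^r$ extension of the boundary data. In both cases each component of $w$ now has a zero Dirichlet condition on one face. Since the faces are flat,
\[
(\nabla w,\nabla\psi)=(\curl w,\curl\psi)+(\Div w,\Div\psi)
\]
for all $\psi\in H^1(O)$ with the same boundary conditions. So each component of $w$ is obtained by applying $\T$ to linear combinations of the entries of $f+\mathcal Kw$. By \eqref{flat} this equation is a contraction both in $H^1(O)$ and in its subspace with norm $\norm\cdot_r$. The two fixed points coincide, and the estimate follows.
\end{proof}

We turn to the magnetic field. Let
\[
\VV=\{\psi\in L^2(\Omega):\ \curl\psi\in L^2(\Omega),\ \curl\psi=0\text{ in }\Omega_+,\ \psi_h=0\text{ on }\Sigma_+\},
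\]
and let $\HH$ be its closure in $L^2(\Omega)$. Given $\eta$ and a field $G$ on $\Omega_-$, consider the linear system
\begin{equation}\label{mag}
\begin{cases}
\hh\in\VV,\qquad\Div\beta=0\text{ in }\Omega,\qquad \beta_3=0\text{ on }\Sigma_-,\\
\dt\beta=\curl e\text{ in }\Omega_-,\qquad e_h=0\text{ on }\Sigma_-,
\end{cases}
\end{equation}
where $e=M(G-\kappa j)=MG-\kappa\mu^{-1}\curl\hh$. If $\Div^\varphi b=0$, then $\curl(b\times e_3)=L\p_3^\varphi b$, and so $\dt\beta=L\dt^\varphi b+\curl(\dt\bar\eta\,b\times e_3)$. Hence the magnetic equations and boundary conditions in \eqref{mhd} are equivalent to \eqref{mag} with
\begin{equation}\label{G}
G=u\times(\bar B+b)+\dt\bar\eta\,b\times e_3 .
\end{equation}
The condition $[b]=0$ is recovered from Proposition \ref{divcurl}(1).

\begin{lem}\label{weaklem}
Let $e\in H^1(\Omega_-)$ with $e_h=0$ on $\Sigma_-$, and let $\psi\in\VV$. Then $|(e,\curl\psi)|\ls\norm e_1\norm\psi_0$. Moreover $(e,\curl\psi)=(f,\psi)$ for every divergence free $f\in L^2(\Omega)$ that equals $\curl e$ in $\Omega_-$.
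\end{lem}

\begin{proof}
Extend $e$ to $\tilde e\in H^1(\Omega)$. Then $(e,\curl\psi)=(\tilde e,\curl\psi)=(\curl\tilde e,\psi)$, which gives the bound. The field $f-\curl\tilde e$ is divergence free and vanishes in $\Omega_-$, so its normal trace on $\Sigma$ is zero. In $\Omega_+$ we have $\psi=\nabla\theta$ with $\theta=0$ on $\Sigma_+$, because $\psi$ is curl free there and $\psi_h=0$ on $\Sigma_+$. Thus $(f-\curl\tilde e,\psi)=0$.
\end{proof}

By the lemma, \eqref{mag} implies
\begin{equation}\label{weak}
\hh\in\VV,\qquad \dtt(\mu\hh,\psi)=(e,\curl\psi)\quad\text{for all }\psi\in\VV.
\end{equation}
Conversely, \eqref{weak} implies \eqref{mag} if the first line of \eqref{mag} holds at $t=0$. To see this, test with fields supported in $\Omega_-\cup\Sigma_-$ and with gradients of functions vanishing on $\Sigma_+$.

\begin{prop}\label{magell}
Let $0\le n\le m$. Suppose that \eqref{mag} holds, that $b,G\in\Y^n$, and that $\dt^i\hh\in L^2_t\VV$ for $i\le n$. Then $\nabla b\in\Y^n$, and
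\[
\sum_{i<n}\norm{\dt^ib}_{n+1-i}\ls\tn b_n+\sum_{i<n}\norm{\dt^iG}_{n-i},\qquad
\norm{\dt^nb}_1\ls\tn b_n+\norm{\curl\dt^n\hh}_0 .
\]
\end{prop}

\begin{proof}
The field $Lj=\curl\hh$ is divergence free in $\Omega$ and vanishes in $\Omega_+$. So in $\Omega_-$
\[
\kappa\curl Mj=\curl MG-\dt\beta,\quad \Div Lj=0,\quad (Lj)_3|_\Sigma=0,\quad \kappa j_h|_{\Sigma_-}=G_h .
\]
Apply $\dt^i$ and Proposition \ref{divcurl}(2) with $r=n-i$, successively for $i=0,\dots,n-1$. The commutators $[\dt^i,M]j$ and $[\dt^i,L]j$ contain fewer time derivatives of $j$, so \eqref{prod} and the earlier steps bound them in $H^{n-i}$. Thus $\sum_{i<n}\norm{\dt^ij}_{n-i}$ is bounded by the right side of the first estimate.

Next apply $\dt^i$ to $\curl Mb=Lj$ and $\Div Lb=0$, and use Proposition \ref{divcurl}(1) with $r=n+1-i$, successively for $i=0,\dots,n$. By \eqref{piola}, the commutators are sums of products of $\dt^l\nabla\bar\eta$ and $\nabla\dt^{i-l}b$ with $l\ge1$. They are bounded in $H^{n-i}$ by the earlier steps if $i<n$, and by $\tn b_n$ if $i=n$.
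\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries for the a priori estimates}\label{sec_pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on the initial data are as in Theorem \ref{main}.

\subsection{The pressure at the initial time}

Let
\[
\LL=\{Z\in L^2(\Omega_-):\ \Div Z=0,\ Z_3=0\text{ on }\Sigma_-\}.
\]
For $v\in\LL$, let $\overline{v_3}$ be the extension of $v_3|_\Sigma$, and set
\[
D_t=\dt+a\cdot\nabla,\qquad a=J^{-1}(v-\overline{v_3}\,e_3).
\]
Then $a_h=u_h$, and $a_3=0$ on $\Sigma\cup\Sigma_-$. If $\dt\eta=v_3$ on $\Sigma$, then $D_t=\dt^\varphi+u\cdot\nabla^\varphi$. The momentum equation reads $MD_tu+\nabla p=MF$, or equivalently
\begin{equation}\label{veq}
D_tv+\mu\nabla p=\mathfrak f:=LF+(D_tL)u.
\end{equation}
Since $v\in\LL$, this implies (summing over $k,l$)
\begin{equation}\label{peq}
\Div(\mu\nabla p-\mathfrak f)=-\p_la_k\,\p_kv_l\ \text{ in }\Omega_-,\qquad(\mu\nabla p-\mathfrak f)_3=0\ \text{ on }\Sigma_- .
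\end{equation}
The initial pressure has half a derivative more than $\cE_m(0)$ displays.

\begin{lem}\label{hidden}
For $0\le i\le m-2$, the trace of $p^{(i)}$ on $\Sigma$ belongs to $H^{m-i}(\Sigma)$.
\end{lem}

\begin{proof}
On $\Sigma$, \eqref{veq} and the kinematic condition give $(\mu\nabla p-\mathfrak f)_3=-(\dt+u_h\cdot\nabla_h)\dt\eta$. This relation and \eqref{peq}, differentiated $i$ times, hold at $t=0$. Since $\cE_m(0)<\infty$, the product rule shows that at $t=0$ both $\dt^i\mathfrak f$ and $[\dt^i,\mu]\nabla p$ are in $H^{m-i}$. It also shows that $\dt^i(\p_la_k\p_kv_l)$ and $\dt^i(\dt+u_h\cdot\nabla_h)\dt\eta$ are in $H^{m-i-1}$. So $\Div(\mu(0)\nabla p^{(i)})\in H^{m-i-1}(\Omega_-)$, and $(\mu(0)\nabla p^{(i)})_3\in H^{m-i-1}$ on both faces.

For $2\le s\le m+1$, the map $q\mapsto\big(\Div(\mu(0)\nabla q)-q,\ (\mu(0)\nabla q)_3\big)$ is an isomorphism from $H^s(\Omega_-)$ onto $H^{s-2}(\Omega_-)\times H^{s-3/2}(\p\Omega_-)$. Indeed, it is a small perturbation of the flat Neumann problem, because $\mu(0)-I$ is small in $H^{m+1}$. Using $s=2$ and $s=m-i+1/2$, we get $p^{(i)}\in H^{m-i+1/2}(\Omega_-)$.
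\end{proof}

\subsection{The regularized problem}

By Lemma \ref{timeext}, choose functions $\eta^\sharp$ and $p^\sharp$ on $[0,\infty)\times\Sigma$ whose initial time derivatives are $\eta^{(i)}$ for $i\le m-1$ and $p^{(i)}|_\Sigma$ for $i\le m-2$, and vanish at higher orders. We take $s=m+3/2$ for $\eta^\sharp$ and, thanks to Lemma \ref{hidden}, $s=m$ for $p^\sharp$. Then
\begin{equation}\label{sharp}
\dt^i\eta^\sharp\in C_tH^{m-i+3/2}\ \ (i\ge0),\qquad \p^\alpha\dt\eta^\sharp\in L^2_tH^1,\quad\p^\alpha p^\sharp\in L^2_tH^{1/2}\ \ (|\alpha|\le m).
\end{equation}
Fix an even function $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $0<\epsilon<1$ let
\[
S=\chi(\epsilon|\nabla_h|),\qquad g_1=(1-S)\dt\eta^\sharp,\qquad g_2=(1-S)p^\sharp .
\]
By \eqref{sharp} and dominated convergence, for every $T<\infty$,
\begin{equation}\label{gamma}
\gamma:=\epsilon+\sum_{|\alpha|\le m}\big(\abs{\p^\alpha g_1}_1+\abs{\p^\alpha g_2}_{1/2}\big)\longrightarrow0\quad\text{in }L^2(0,T)\text{ as }\epsilon\to0 .
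\end{equation}
The regularized problem is
\begin{equation}\label{reg}
\begin{cases}
MD_tu+\nabla p=MF\ \text{ in }\Omega_-,\qquad v\in\LL,\\
\text{\eqref{mag} holds with $G$ given by \eqref{G}},\\
\dt\eta=Sv_3+g_1,\qquad p=-\sigma SH+g_2\ \text{ on }\Sigma .
\end{cases}
\end{equation}
We call a solution \emph{regular} if $u,b\in\X^m$, if $\nabla p,\nabla b\in\Y^m$, and if $\dt^i(u,b,\eta)(0)=(u^{(i)},b^{(i)},\eta^{(i)})$ for $i\le m-1$. Its interface is
\begin{equation}\label{etaform}
\eta=(1-S)\eta^\sharp+S\eta_0+\int_0^tSv_3 .
\end{equation}
So $\p^\alpha\eta\in H^1_tH^1$ for $|\alpha|\le m$. Also $\eta$ has zero mean, because $\int_\Sigma v_3=0$ for $v\in\LL$.

With $\omega=\curl^\varphi u$, we work with the following quantities:
\begin{align*}
\sE_n&=\tn u_n^2+\tn b_n^2+\sum_{|\alpha|\le n}\abs{\p^\alpha\eta}_1^2,&\sD_n&=\sum_{|\alpha|\le n}\norm{\p^\alpha b}_1^2,\\
\bE_n&=\sum_{|\alpha|\le n}\big(\norm{\p^\alpha u}_0^2+\norm{\p^\alpha b}_0^2+\abs{\p^\alpha\eta}_1^2\big),&\sW_n&=\tn{\omega_h}_{n-1}^2 .
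\end{align*}
For a regular solution, $\sE_m$ is continuous in time.

\begin{lem}\label{initial}
Regular solutions satisfy $\sE_m(0)\ls\cE_m(0)$, uniformly in $\epsilon$.
\end{lem}

\begin{proof}
Only the $m$-th time derivatives are in question. At $t=0$ we have $\dt^m\eta=S\eta^{(m)}$ and $\dt^{m-1}p|_\Sigma=Sp^{(m-1)}$. For $Z\in\LL$ and $\psi\in\VV$,
\[
\big(\dt^{m-1}(MD_tu-MF),Z\big)=-\int_\Sigma\dt^{m-1}p\,Z_3,\qquad\big(\dt^m(\mu\hh),\psi\big)=(\dt^{m-1}e,\curl\psi).
\]
By the Leibniz rule, these identities have the form
\begin{equation}\label{top}
(\mu^{-1}\dt^mv,Z)=l_1(Z),\qquad(\mu\dt^m\hh,\psi)=l_2(\psi),
\end{equation}
where $l_1$ and $l_2$ involve only
\begin{equation}\label{list}
\dt^iu\in H^{m-i},\ \ \dt^ib\in H^{m+1-i}\ \ (i<m),\qquad\dt^i\eta\in H^{m+1-i}\ \ (i\le m),\qquad\dt^{m-1}p|_\Sigma\in H^{1/2}.
\end{equation}
By \eqref{prod}, \eqref{ntrace} and Lemma \ref{weaklem}, the norms of $l_1$ and $l_2$ on $L^2$ are controlled by the norms in \eqref{list}. Now take $Z=\dt^mv\in\LL$ and, by density, $\psi=\dt^m\hh\in\HH$.
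\end{proof}

\subsection{Nonlinear terms}

From here to the end of Section \ref{sec_glob} we consider a regular solution with $\sE_m\le\delta$, where $\delta$ is small, and an integer $n$ with $N+3\le n\le m$. Put
\[
\ell=\sE_{N+3}^{1/2},\qquad\Lambda_n^2=\sE_n+\sD_n+\gamma^2,\qquad\R_n=\ell\,\sE_n+\gamma+\gamma^2 .
\]
By \eqref{ext}, \eqref{prod} and \eqref{ntrace}, the $\tn\cdot_n$ norms of $\bar\eta,\nabla\bar\eta,v,\overline{v_3}$ are $O(\sE_n^{1/2})$, and $\abs{\dt\p^\alpha\eta}_{-1/2}\ls\sE_n^{1/2}+\gamma$ for $|\alpha|\le n$. Proposition \ref{magell} and \eqref{G} give
\begin{equation}\label{bgain}
\sum_{i<n}\norm{\dt^ib}_{n+1-i}^2\ls\sE_n .
\end{equation}
Therefore the list $\U=(u,b,\nabla b,\bar\eta,\dt\bar\eta,\nabla\bar\eta,\overline{v_3})$ satisfies
\[
\tn\U_n\ls\Lambda_n,\qquad\tn\U_{N+2}\ls\ell .
\]
In particular, the space-time derivatives of $\U$ of order at most $N$ are $O(\ell)$ pointwise. All nonlinear terms in $\Omega_\pm$ will be estimated by the following consequence.

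\begin{quote}
\textbf{Rule (Q).} Consider a smooth function of $\U$ multiplied by two or more space-time derivatives of $\U$, one of order at most $n$ and the others of order at most $N$. Its $L^2$ norm is $O(\ell\Lambda_n)$.
\end{quote}

Since $n+1\le2N+1$, the rule applies whenever each order is at most $n$ and their sum is at most $n+1$. We write $Q(\U)$ for any smooth function of $\U$ vanishing to second order at $0$, so that $\tn{Q(\U)}_n\ls\ell\Lambda_n$. Each of
\begin{equation}\label{quad}
v-u,\quad\beta-b,\quad j-\curl b,\quad Lj-j,\quad\Div b,\quad MF-j\times\bar B,\quad e-(u\times\bar B-\kappa j)
\end{equation}
is of the form $Q(\U)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tangential energy evolution}\label{sec_tan}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The basic inequality}

In the next lemma the dotted quantities and $\zeta$ stand for tangential derivatives of a solution, or for differences of two solutions. The operator $S$ may also be the identity. We are given fields $u^*$ on $\Omega_-$ and $b^*$ on $\Omega$, with $[b^*]=0$, and a symmetric matrix $A$ on $\Sigma$. We assume that $\nabla\bar\eta,a,u^*,b^*,A-I$ and their space-time derivatives of order at most two are $O(\ell)$ pointwise, with $\ell$ small. The equations are
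\begin{equation}\label{lin}
\begin{cases}
MD_t\dot u+\nabla\dot p=\dot\jmath\times\bar B+R_1,\qquad\dot v\in\LL,\\
\dtt(\dot\beta,\psi)=(\dot u\times\bar B-\kappa\dot\jmath+R_2,\curl\psi)\ \ \text{for all }\psi\in\VV,\qquad\curl\dot\hh=\dot\jmath+R_3,\\
\dt\zeta=S\dot v_3+\dot g_1,\qquad\dot p=-\sigma S\Div_h(A\nabla_h\zeta+\rho)+\dot g_2\ \text{ on }\Sigma,
\end{cases}
\end{equation}
and the unknowns are related by
\begin{equation}\label{rel}
\begin{gathered}
\dot v=L\dot u+\curl(\bar\zeta u^*\times e_3)+r_1,\qquad\dot\beta=L\dot b+\curl(\bar\zeta b^*\times e_3)+r_2,\\
\dot\hh=M\dot b+\nabla(\bar\zeta b_3^*)+r_3 .
\end{gathered}
\end{equation}

\begin{lem}\label{key}
Let \eqref{lin} and \eqref{rel} hold with $\dot u,\dot b\in C_tL^2$, $\dot p\in L^2_tH^1$, $\dot\hh\in L_t^2\VV$ and $\zeta\in H^1_tH^1$. If $S$ is the identity, assume also $\zeta\in L^2_tH^2$. Suppose that, for some $\Lambda\in L^2_t$,
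\begin{gather*}
\norm{\dot u}_0+\norm{\dot b}_0+\norm{\dot\jmath}_0+\abs\zeta_1+\abs{\dt\zeta}_{-1/2}\ls\Lambda,\\
\sum_{i=1}^3\big(\norm{R_i}_0+\tn{r_i}_1\big)+\abs\rho_1+\abs{\dt\rho}_0\ls\ell\Lambda .
\end{gather*}
Put $Z=L\dot u+r_1$, $Y=M\dot b+r_3$ and
\[
\I=\tfrac12(\mu^{-1}Z,Z)+\tfrac12(\mu Y,Y)+\sigma\int_\Sigma\big(\tfrac12A\nabla_h\zeta+\rho\big)\cdot\nabla_h\zeta .
\]
Then
\[
\dtt\I+\kappa\norm{\dot\jmath}_0^2\ls\ell\Lambda^2+\big(\abs{\dot g_1}_1+\abs{\dot g_2}_{1/2}\big)\Lambda .
\]
\end{lem}

\begin{proof}
In this proof $\equiv$ means equality up to terms bounded by the right side of the conclusion. Note that $\tn{\bar\zeta}_1\ls\Lambda$.

\emph{The velocity.} By \eqref{rel}, $Z=\dot v-\curl(\bar\zeta u^*\times e_3)$. Hence $\Div Z=0$ and $Z_3=\dot v_3+\Div_h(\bar\zeta u_h^*)$, so $Z\in\LL$. Let $U=L^{-1}Z=\dot u+L^{-1}r_1$. Then $\norm{D_t(U-\dot u)}_0\ls\ell\Lambda$, and $M^TL=JI$ gives $MD_t\dot u\cdot Z=JD_t\dot u\cdot U$ and $\mu^{-1}Z\cdot Z=J|U|^2$. Test the first equation with $Z$. Since $a$ is tangent to the boundary, \eqref{transid} yields
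\begin{equation}\label{k1}
\frac12\dtt(\mu^{-1}Z,Z)+\int_\Sigma\dot p\,Z_3\equiv(\dot\jmath\times\bar B,\dot u).
\end{equation}

\emph{The interface.} On $\Sigma$ we have $\abs{Z_3}_{-1/2}\ls\Lambda$ and $SZ_3=\dt\zeta-\dot g_1+S\Div_h(\zeta u_h^*)$. As $S$ is self-adjoint,
\[
\int_\Sigma\dot p\,Z_3\equiv\sigma\int_\Sigma(A\nabla_h\zeta+\rho)\cdot\nabla_h\big(\dt\zeta+S\Div_h(\zeta u_h^*)\big).
\]
The two terms containing $u^*$ are $O(\ell\Lambda^2)$. For the one with $\rho$, integrate by parts once. In the other, second derivatives of $\zeta$ occur only in $\int_\Sigma A\nabla_h\zeta\cdot S(u_h^*\cdot\nabla_h)\nabla_h\zeta$, and Lemma \ref{skew} applies. Therefore
\begin{equation}\label{k2}
\int_\Sigma\dot p\,Z_3\equiv\sigma\dtt\int_\Sigma\big(\tfrac12A\nabla_h\zeta+\rho\big)\cdot\nabla_h\zeta .
\end{equation}

\emph{The magnetic field.} By \eqref{rel}, $Y=\dot\hh-\nabla(\bar\zeta b_3^*)$. Hence $Y\in\VV$ and $\curl Y=\dot\jmath+R_3$. Moreover $\dot\beta=\mu Y+(r_2-\mu r_3)+\curl(\bar\zeta b^*\times e_3)$, where $\bar\zeta b^*\in H^1_0(\Omega)$. Moving this curl onto the test field, we find
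\[
\dtt(\mu Y,\psi)=\big(\dot u\times\bar B-\kappa\dot\jmath+R_2-\dt(\bar\zeta b^*\times e_3),\curl\psi\big)-\big(\dt(r_2-\mu r_3),\psi\big).
\]
By \eqref{parid} we may test with $Y$, and we get
\begin{equation}\label{k3}
\frac12\dtt(\mu Y,Y)+\kappa\norm{\dot\jmath}_0^2\equiv(\dot u\times\bar B,\dot\jmath).
\end{equation}
The right sides of \eqref{k1} and \eqref{k3} add up to zero. With \eqref{k2}, this proves the lemma.
\end{proof}

\subsection{Energy evolution at all levels}

\begin{prop}\label{tang}
There is an absolutely continuous function $\I_n$ such that
\[
c\bE_n-C\ell\sE_n\le\I_n\le C\bE_n+C\ell\sE_n,\qquad\dtt\I_n+c\sD_n\ls\R_n .
\]
\end{prop}

\begin{proof}
For $|\alpha|\le n$ apply $\p^\alpha$ to \eqref{reg} and \eqref{weak}. Let the dot denote $\p^\alpha$, and let $\zeta=\p^\alpha\eta$. By \eqref{quad}, the first two lines of \eqref{lin} hold with $R_2$ and $R_3$ of the form $\p^\alpha Q(\U)$ and
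\[
R_1=\p^\alpha Q(\U)-[\p^\alpha,M]D_tu-M[\p^\alpha,a]\cdot\nabla u .
\]
Rule (Q) gives $\norm{R_i}_0\ls\ell\Lambda_n$. If $\alpha=0$, take $u^*,b^*,r_i,\rho$ to be zero and $A=(1+|\nabla_h\eta|^2)^{-1/2}I$.

If $\alpha\ne0$, take $u^*=u$, $b^*=b$ and $A=\mathfrak a'(\nabla_h\eta)$. By \eqref{LM}, for any field $w$,
\begin{equation}\label{var}
(\p^\alpha L)w=\curl(\bar\zeta w\times e_3)-\bar\zeta\curl(w\times e_3),\qquad(\p^\alpha M)w=\nabla(\bar\zeta w_3)-\bar\zeta\nabla w_3 .
\end{equation}
So \eqref{rel} holds, and $Z,Y$ are the fields \eqref{good}, with
\begin{gather*}
r_1=[\p^\alpha,L,u]-\bar\zeta\curl(u\times e_3),\qquad r_2=[\p^\alpha,L,b]-\bar\zeta\curl(b\times e_3),\\
r_3=[\p^\alpha,M,b]-\bar\zeta\nabla b_3 .
\end{gather*}
In the commutators each factor carries at most $n-1$ derivatives, and the first derivatives of $\bar\zeta$ are entries of $\p^\alpha\U$. Thus Rule (Q) gives $\tn{r_i}_1\ls\ell\Lambda_n$. Without the extra derivative, only norms contained in $\sE_n$ occur, so $\norm{r_i}_0\ls\ell\sE_n^{1/2}$.

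Similarly, each term of $\rho=\p^\alpha\mathfrak a(\nabla_h\eta)-A\nabla_h\zeta$ contains at least two derivatives of $\nabla_h\eta$, each of order at most $n-1$, with total order $|\alpha|$. Bounding the highest in $L^2(\Sigma)$ and the others pointwise gives $\abs\rho_1+\abs{\dt\rho}_0\ls\ell\sE_n^{1/2}$.

Lemma \ref{key} now applies with $\Lambda=\Lambda_n$. Let $\I_n$ be the sum of the functionals $\I$ over $|\alpha|\le n$. Its two bounds follow from those for $r_i$ and $\rho$, since $\eta$ has zero mean. Proposition \ref{divcurl}(1) with $\eta=0$ and \eqref{quad} give $\norm{\p^\alpha b}_1\ls\norm{\p^\alpha j}_0+\ell\Lambda_n$. Hence $\dtt\I_n+c\sD_n\ls\ell\Lambda_n^2+\gamma\Lambda_n$. The terms on the right that contain $\sD_n$ are absorbed, by the smallness of $\ell$ and Young's inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Improved estimates}\label{sec_imp}
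%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section uses $\bar B_3\neq0$, through the two mechanisms found in \cite{WX}. Write $f\simeq g$ if $\tn{f-g}_{n-1}\ls\ell\Lambda_n$. By \eqref{reg}, \eqref{quad} and Rule (Q), in $\Omega_-$ we have
\begin{equation}\label{sim}
\Div u\simeq0,\quad\Div j\simeq0,\quad\nabla p\simeq j\times\bar B-\dt u,\quad\dt b\simeq\curl e\simeq\bar B\cdot\nabla u-\kappa\curl j .
\end{equation}

\subsection{Dissipation of $u$ and $\eta$}

\begin{prop}\label{diss}
We have $\ \bE_{n-1}+\abs{\dt^n\eta}_0^2+\tn{\nabla b|_{\Omega_+}}_n^2\ls\sD_n+\R_n$.
\end{prop}

\begin{proof}
Let $K=\sD_n^{1/2}+\ell\Lambda_n+\gamma$, so that $K^2\ls\sD_n+\R_n$. The identity $\bar B\cdot\nabla e=\nabla(\bar B\cdot e)-\bar B\times\curl e$, together with \eqref{quad} and \eqref{sim}, gives
\[
\bar B\cdot\nabla v_3\simeq\dt b_3+\kappa(\p_1j_2-\p_2j_1),\qquad\bar B\cdot\nabla e_h\simeq-\kappa\nabla_h(\bar B\cdot j)-(\bar B\times\dt b)_h .
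\]
Only tangential derivatives of $b$ and $j$ appear on the right, and $v_3$ and $e_h$ vanish on $\Sigma_-$. So \eqref{poin} yields
\[
\norm{\p^\alpha v_3}_0+\abs{\p^\alpha v_3}_0+\norm{\p^\alpha e_h}_0\ls K,\qquad|\alpha|\le n-1 .
\]
By \eqref{quad} this bounds $\p^\alpha u_3$ and $\p^\alpha(u\times\bar B)_h$ in $L^2$. As $\bar B_3\ne0$, we get $\norm{\p^\alpha u}_0\ls K$. The kinematic condition gives $\abs{\p^\alpha\dt\eta}_0\ls K$ for the same $\alpha$.

Of the norms of $\eta$, only $\abs\eta_n$ remains. By the trace theorem and \eqref{sim}, $\abs{\nabla_hp}_{n-3}\ls\norm{\nabla p}_{0,n-2}\ls K$. Also $\abs{H-\Delta_h\eta}_{n-2}\ls\ell\abs\eta_n\ls K$. Since $\eta$ has zero mean, the dynamic condition gives $\abs{S\eta}_n\ls K$. On the other hand $\abs{(1-S)\eta}_n\ls\epsilon\abs\eta_{n+1}\ls\gamma$.

In $\Omega_+$, both $\curl b$ and $\Div b$ have the form $Q(\U)$. So \eqref{hodge} bounds $\dt^ib$ in $H^{n+1-i}(\Omega_+)$ by $CK$, for $i\le n$.
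\end{proof}

\subsection{Normal derivatives}

\begin{prop}\label{vort}
We have
\[
\sE_n\ls\bE_n+\sW_n,\qquad\dtt\sW_n+c\sW_n\ls\bE_n+\sD_n+\R_n .
\]
\end{prop}

\begin{proof}
By \eqref{bgain} and the interpolation inequalities \eqref{interp}, for every $\theta>0$,
\begin{equation}\label{small}
\tn b_n^2+\tn{\nabla_hu}_{n-1}^2\le\theta\sE_n+C_\theta\bE_n,\qquad\tn{\nabla_h\nabla b}_{n-1}^2\le\theta\sE_n+C_\theta\sD_n .
\end{equation}
By \eqref{prod}, $\tn{\Div u}_{n-1}^2+\tn{\omega-\curl u}_{n-1}^2\ls\delta\sE_n$. Applying \eqref{hodge} to $\dt^iu$ for $i<n$ gives $\tn u_n^2\ls\bE_n+\sW_n+\delta\sE_n$. With \eqref{small}, this proves the first claim.

Next apply $\curl^\varphi$ to $D_tu+\nabla^\varphi p=F$. Each term of $[D_t,\curl^\varphi]u$ is a smooth function of $\U$ times two first derivatives of $\U$. Hence $D_t\omega\simeq\curl(j\times\bar B)\simeq\bar B\cdot\nabla j$. For any field $w$,
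\[
\bar B\cdot\nabla w_h=\bar B_3(\curl w\times e_3)_h+\bar B_3\nabla_hw_3+\bar B_h\cdot\nabla_hw_h .
\]
Use this for $w=j$, substitute $\kappa\curl j\simeq\bar B\cdot\nabla u-\dt b$, and use it again for $w=u$. Since $((\omega\times e_3)\times e_3)_h=-\omega_h$, the result is
\[
D_t\omega_h+\kappa^{-1}\bar B_3^2\,\omega_h\simeq\mathcal L(\nabla_hu,\nabla_h\nabla b,\dt b),
\]
where $\mathcal L$ is linear with constant coefficients. Apply all space-time derivatives of order at most $n-1$. Their commutators with $a\cdot\nabla$ obey Rule (Q). So \eqref{transid} and \eqref{small} give
\[
\dtt\sW_n+\kappa^{-1}\bar B_3^2\,\sW_n\le C\theta\sE_n+C_\theta(\bE_n+\sD_n)+C\ell\Lambda_n^2 .
\]
Insert the first claim and choose $\theta$ small.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global energy estimates}\label{sec_glob}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $w_n(t)=(1+t)^{m-n}$, and define
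\[
\cG(t)=\sup_{[0,t]}\sum_{n=N+3}^mw_n\sE_n,\qquad\sD_n^+=\sE_{n-1}+\sD_n+\abs{\dt^n\eta}_0^2+\tn{\nabla b|_{\Omega_+}}_n^2 .
\]

\begin{thm}\label{apriori}
There are $\delta,C_1>0$, depending only on $\kappa,\sigma,\bar B,N$, such that every regular solution on $[0,t]$ with $\cG(t)\le\delta$ satisfies
\begin{equation}\label{ap}
\cG(t)+\sum_{n=N+4}^m\int_0^tw_n\sD_n^+\le C_1\Big(\cE_m(0)+\int_0^tw_0(\gamma+\gamma^2)\Big).
\end{equation}
\end{thm}

\begin{proof}
Let $P=\cE_m(0)+\int_0^tw_0(\gamma+\gamma^2)+\cG(t)^{3/2}$. For $s\le t$ we have $\ell(s)\le\cG(t)^{1/2}(1+s)^{-(N-3)/2}$, and this weight is integrable because $N\ge6$. Hence
\[
\sup_{[0,t]}w_n\ell\sE_n+\int_0^tw_n\R_n\ls P .
\]
Put $A_n=\sup_{[0,t]}w_n\bE_n+\int_0^tw_n\sD_n$. Multiply the differential inequality of Proposition \ref{tang} by $w_n$ and integrate, using $w_n'=(m-n)w_{n+1}$ and Lemma \ref{initial}. This gives
\[
A_n\ls P+(m-n)\int_0^tw_{n+1}\bE_n .
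\]
For $n<m$, Proposition \ref{diss} gives $\int_0^tw_{n+1}\bE_n\ls A_{n+1}+P$. Descending from $n=m$, we see that all the $A_n$ and all these integrals are $O(P)$.

By Proposition \ref{vort},
\[
\sW_n(s)\ls e^{-cs}\sW_n(0)+\int_0^se^{-c(s-s')}(\bE_n+\sD_n+\R_n)(s')\,ds' .
\]
Since $w_n(s)\le(1+s-s')^mw_n(s')$, it follows that $\sup_{[0,t]}w_n\sW_n\ls P$, and that $\int_0^tw_{n+1}\sW_n\ls P$ for $n<m$. By $\sE_n\ls\bE_n+\sW_n$ and Proposition \ref{diss}, the left side of \eqref{ap} is $O(P)$. For small $\delta$ the term $\cG(t)^{3/2}$ is absorbed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local solvability of the regularized problem}\label{sec_loc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\epsilon$ and $T$ are fixed, and all time intervals start at $0$ and lie in $[0,T+1]$. ``Bounded'' means bounded in terms of $\epsilon$, $T$ and the initial data. A function that is bounded in $\Y^k$, and whose norm $\tn\cdot_{k-1}$ at $t=0$ is bounded, is bounded in $\X^{k-1}$ however short the interval is. We use this together with \eqref{tame} to estimate products.

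\subsection{The linear magnetic system}

Let $G^{(i)}$ be the initial time derivatives of \eqref{G}, computed from the data, and similarly for other quantities.

\begin{lem}\label{maglin}
Let $\nabla\bar\eta$ be bounded in $\Y^{m+1}$ and small in $\X^m$, with $\dt^i\eta(0)=\eta^{(i)}$ for $i\le m-1$. Let $G$ be bounded in $\Y^m$, with $\dt^iG(0)=G^{(i)}$ for $i\le m-2$. Suppose that $\dt^{m-1}G(0)$ is bounded in $H^1$ and equals $G^{(m-1)}$ on $\Sigma_-$. Then \eqref{mag} has a unique solution with $b(0)=b^{(0)}$. It satisfies $\dt^ib(0)=b^{(i)}$ for $i\le m-1$. Moreover $b$ is bounded in $\X^m$, and $\nabla b$ is bounded in $\Y^m$.
\end{lem}

\begin{proof}
In the notation of Lemma \ref{lions}, \eqref{weak} reads $(\mu\hh)'+\mathcal A\hh=f$, where $\langle f,\psi\rangle=(MG,\curl\psi)$. So it has a unique solution in $L_t^2\VV\cap C_t\HH$. We show by induction on $k\le m$ that
\begin{equation}\label{ind}
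b\in\Y^k,\qquad\dt^i\hh\in L^2_t\VV\cap C_t\HH\ \ (i\le k),\qquad\dt^i\hh(0)=\hh^{(i)}\ \ (i\le\min\{k,m-1\}).
\end{equation}
The case $k=0$ is known. Assume \eqref{ind} for some $k<m$. By Proposition \ref{magell}, $\dt^i\hh\in L^2_tH^{k+1-i}$ for $i\le k$. The function $z=\dt^k\hh$ solves $(\mu z)'+k\mu'z+\mathcal Az=f_k$, where
\[
f_k=\dt^kf-\sum_{i=2}^{k+1}\binom{k+1}i\dt^i\mu\,\dt^{k+1-i}\hh-\sum_{i=1}^k\binom ki(\dt^i\mathcal A)\dt^{k-i}\hh .
\]
We have $f_k'\in L^2_t\VV^*$. Indeed, the products that occur in $f_k'$ are $\dt^i\mu\,\dt^{k+2-i}\hh$ with $i\ge2$, and $\dt^i(\mu^{-1})\curl\dt^{k+1-i}\hh$ with $i\ge1$. For $i\le m$ they lie in $L^\infty_tH^{m-i}\cdot L^2_tH^{i-1}\subset L^2_tL^2$. The only other one is $\dt^{m+1}\mu\,\hh$. It occurs when $k=m-1$, and then $\hh$ is already bounded pointwise.

It remains to check the condition at $t=0$ in Lemma \ref{lions}(2). By \eqref{compat}, $\hh^{(i)}\in\VV$ for $i\le m-1$, and $\dt^ke(0)$ is an $H^1$ field whose horizontal part vanishes on $\Sigma_-$. If $k\le m-2$, Lemma \ref{weaklem} and \eqref{compat} give $(\beta^{(k+1)},\psi)=(\dt^ke(0),\curl\psi)$. This is the required condition, with $z_1=\hh^{(k+1)}$. If $k=m-1$, Lemma \ref{weaklem} shows that $\psi\mapsto(\dt^ke(0),\curl\psi)$ is bounded on $L^2$, so the Lax--Milgram lemma provides $z_1\in\HH$. Thus \eqref{ind} holds for $k+1$.

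Finally, Proposition \ref{magell} with $n=m$ gives $\nabla b\in\Y^m$. Hence $\dt^ib\in C_tH^{m-i}$ for $i<m$, and $M\dt^mb=\dt^m\hh-[\dt^m,M]b\in C_tL^2$. Each step comes with a bound.
\end{proof}

\subsection{The fixed point}

\begin{prop}\label{extend}
There is $\tau>0$, depending only on $\epsilon$, $T$ and the data, such that every regular solution on $[0,t_0]\subset[0,T]$ with $\sE_m\le\delta$ extends to a regular solution on $[0,t_0+\tau]$. For $t_0=0$ this means that a regular solution exists on $[0,\tau]$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of pairs $(v,\tilde b)\in\Y^m$ on $[0,t_0+\tau]\times\Omega_-$ with the following properties: $v(t)\in\LL$; the pair agrees with the given $(v,b)$ on $[0,t_0]$; its initial time derivatives are $(v^{(i)},b^{(i)})$ for $i\le m-1$; and
\begin{equation}\label{ball}
\int_{t_0}^{t_0+\tau}\big(\tn v_m^2+\tn{\tilde b}_m^2\big)\le1 .
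\end{equation}
This set is convex, and compact in $\Y^{m-1}$. Take $O=\Omega_-$ and $\Gamma=\Sigma$ in the definition of $\T$. Then $\mathbb P=1-\nabla\T$ is a projection onto $\LL$, bounded on every $H^r$. Extending the time derivatives at $t_0$ by Lemma \ref{timeext}, and applying $\mathbb P$ to the first component, we see that $\mathcal C\ne\emptyset$ for small $\tau$. We define a map on $\mathcal C$ by solving four linear problems, all on $[0,t_0+\tau]$.

\emph{Step 1: the interface.} Define $\eta$ by \eqref{etaform}. Then $\dt^i\eta(0)=\eta^{(i)}$ for $i\le m-1$, and $\dt^m\eta(0)=S\eta^{(m)}$. By \eqref{sharp}, \eqref{ntrace} and the smoothing property of $S$, both $\bar\eta$ and $\nabla\bar\eta$ are bounded in $\Y^{m+1}$. In particular $\tn{\nabla\bar\eta}_m$ remains small up to time $t_0+\tau$ if $\tau$ is small. This determines $L,M,\mu$, and the fields $u=L^{-1}v$ and $a$, which are bounded in $\Y^m$.

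\emph{Step 2: the magnetic field.} Let $b$ be given by Lemma \ref{maglin} with $G=u\times(\bar B+\tilde b)+\dt\bar\eta\,\tilde b\times e_3$. The hypothesis on $\dt^{m-1}G(0)$ holds because $\dt^m\bar\eta(0)$ lies in $H^1$ and vanishes on $\Sigma_-$. Then $F=j\times(\bar B+b)$ and $\mathfrak f=LF+(D_tL)u$ are bounded in $\Y^m$.

\emph{Step 3: the pressure.} Let $p$ solve \eqref{peq} with $p=p_\Sigma:=-\sigma SH+g_2$ on $\Sigma$. We claim that $\nabla p$ is bounded in $\Y^m$. By \eqref{sharp}, this is true of $\nabla\overline{p_\Sigma}$. The source $q=\p_la_k\p_kv_l$ is bounded in $\Y^{m-1}$. Put $a'=\dt^{m-1}a$ and $v'=\dt^{m-1}v$. Up to terms whose time derivative is bounded in $L^2_tL^2$, the function $\dt^{m-1}q$ equals $\p_la_k'\p_kv_l+\p_la_k\p_kv_l'$. For $\theta\in H^1_\Sigma$,
\[
\int_{\Omega_-}(\p_la_k'\p_kv_l+\p_la_k\p_kv_l')\theta=-\int_{\Omega_-}\big(a_k'\p_l(\theta\p_kv_l)+v_l'\p_k(\theta\p_la_k)\big),
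\]
because $a'\cdot\nabla v_3=v'\cdot\nabla a_3=0$ on $\Sigma_-$. The right side can be differentiated once more in $t$. So $\dt^mq$ is bounded in $L_t^2(H^1_\Sigma)^*$. Consequently, if $\pi\in H^1_\Sigma$ solves $(\nabla\pi,\nabla\theta)=(q,\theta)$, then $\nabla\pi$ is bounded in $\Y^m$. Now $\tilde p=p-\overline{p_\Sigma}$ satisfies
\[
\tilde p=\T\big(\mathfrak f+\nabla\pi-\mu\nabla\overline{p_\Sigma}+(I-\mu)\nabla\tilde p\big).
\]
Since $I-\mu$ is small in $\X^m$, \eqref{flat} and \eqref{prod} show that this is a contraction for $\nabla\tilde p\in\Y^m$. The claim follows.

\emph{Step 4: the velocity.} Solve $D_tV=\mathfrak f-\mu\nabla p$ with $V(0)=v^{(0)}$. By Section \ref{app_lin}, $V$ is bounded in $C_tH^m$. The equation then bounds $V$ in $\X^m$, because $a$ and the right side are bounded in $\X^{m-1}$. On $\Sigma_-$ we have $D_tV_3=0$ by \eqref{peq}, so $V_3=0$ there.

Our map is $(v,\tilde b)\mapsto(\mathbb PV,b|_{\Omega_-})$. We check that it preserves $\mathcal C$. The initial time derivatives of $\mu,a,v,\mathfrak f,p_\Sigma$ up to order $m-2$ are those of the data, and the data satisfy \eqref{veq} and \eqref{peq} to this order. Hence $\dt^ip(0)=p^{(i)}$ for $i\le m-2$, and $\dt^iV(0)=v^{(i)}\in\LL$ for $i\le m-1$. By uniqueness for the four linear problems, the image agrees with the given solution on $[0,t_0]$. It is bounded in $\X^m$, so it satisfies \eqref{ball} if $\tau$ is small.

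The map is continuous in $\Y^{m-1}$. Indeed, along a convergent sequence in $\mathcal C$ the solutions of the linear problems are bounded. Every limit point solves the limiting linear problems, whose solutions are unique. By Schauder's theorem there is a fixed point.

At the fixed point $V=v+\nabla\vartheta$, where $\vartheta=\T V$. Let $d=\Div V$. Then $\Delta\vartheta=d$, $\vartheta|_\Sigma=0$ and $\p_3\vartheta|_{\Sigma_-}=0$, so $\norm\vartheta_2\ls\norm d_0$. Taking the divergence in Step 4 and using \eqref{peq} gives
\[
D_td=-\p_la_k\,\p_k\p_l\vartheta,\qquad d(0)=0 .
\]
By Gronwall's inequality $d=0$, and so $V=v$. Thus \eqref{veq} holds, and we have a regular solution of \eqref{reg}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global well-posedness}\label{sec_gwp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Choose $\varepsilon_0$ so small that $C_1\varepsilon_0\le\delta/4$ and, by Lemma \ref{initial}, $\cG(0)\le\delta/2$. For each integer $T\ge1$, use \eqref{gamma} to choose $\epsilon<1/T$ with $C_1\int_0^Tw_0(\gamma+\gamma^2)\le\delta/(4T)$. By Theorem \ref{apriori} and the continuity of $\cG$, every regular solution on an interval $[0,t]\subset[0,T]$ has $\cG(t)\le\delta/2$. Finitely many applications of Proposition \ref{extend} therefore give a regular solution on $[0,T]$, and it satisfies \eqref{ap}.

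Let $T\to\infty$. By the bound on $\sE_m$, a subsequence of $(u,b,\eta)$ converges in $C^3$ on bounded time intervals, on each side of $\Sigma$. The pressures converge too, since $\nabla p=M(F-D_tu)$ and $p|_\Sigma=-\sigma SH+g_2$. The limit solves \eqref{reg} with $S=1$ and $g_1=g_2=0$, which is \eqref{mhd}. By weak lower semicontinuity,
\begin{equation}\label{limit}
\operatorname*{ess\,sup}_{t\ge0}\,w_n\sE_n+\int_0^\infty w_n\sD_n^+\ls\cE_m(0),\qquad N+4\le n\le m .
\end{equation}

\emph{The full norms.} We claim that the limit satisfies $\cE_n\ls\sE_n$ for $N+3\le n\le m$. For $b$ this is \eqref{bgain}, since Proposition \ref{magell} applies to the limit. The momentum equation then gives $\tn{\nabla p}_{n-1}^2\ls\sE_n$. As $p|_\Sigma=-\sigma H$ has zero mean, Poincar\'e's inequality gives $\sum_{i<n}\norm{\dt^ip}_{n-i}^2\ls\sE_n$. By \eqref{ntrace}, $\abs{\dt^{n+1}\eta}_{-1/2}^2=\abs{\dt^nv_3}_{-1/2}^2\ls\sE_n$.

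With $A=\mathfrak a'(\nabla_h\eta)$, the dynamic condition gives
\[
A:\nabla_h^2\dt^i\eta=-\sigma^{-1}\dt^ip-[\dt^i,A]:\nabla_h^2\eta\quad\text{on }\Sigma .
\]
Since $\abs{A-I}_m$ is small, $A:\nabla_h^2-1$ is an isomorphism from $H^{s+2}$ onto $H^s$ for $0\le s\le m$. Use this with $s=n-i-1/2$, successively for $i=0,\dots,n-1$. The commutator is controlled by the earlier steps, because $\abs{\dt^lA}_{m-l}\ls1$. We obtain $\abs{\dt^i\eta}_{n-i+3/2}^2\ls\sE_n$, and the claim is proved.

It follows that $\mathfrak D_n\ls\cE_{n-1}+\sD_n^+\ls\sD_n^+$. So \eqref{limit} gives \eqref{mainest} for almost every $t$. To reach every $t$, note that $\dt^iu,\dt^ib$ for $i<m$ and $\dt^i\eta$ for $i\le m$ are Lipschitz in time in weaker norms. They are therefore weakly continuous in the spaces appearing in $\cE_m$, and so are all the quantities in \eqref{list}. In each product in \eqref{top}, all factors but one are of low order and strongly continuous. Thus \eqref{top} shows that $\dt^mv$ and $\dt^m\hh$ are weakly continuous in $L^2$. The equations then give the weak continuity of the remaining terms of $\cE_m$. Hence \eqref{mainest} holds for all $t\ge0$.

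\emph{Uniqueness.} Let $(u^*,p^*,\eta^*,b^*)$ be another solution with the same data and locally bounded $\cE_m$. Suppose that the two solutions agree on $[0,t_0]$, where $t_0\ge0$. Their energies $\sE_{N+3}$ are continuous and coincide at $t_0$, so both are small on some interval $[t_0,t_1]$. Let $\ell^2$ be their sum.

Let a dot denote the unstarred quantity minus the starred one, and let $\zeta=\eta-\eta^*$, which has zero mean. Because $L$ and $M$ are affine in $\nabla\bar\eta$, the identities \eqref{var} hold for $\dot L$ and $\dot M$. So \eqref{rel} holds with
\[
r_1=-\bar\zeta\curl(u^*\times e_3),\qquad r_2=-\bar\zeta\curl(b^*\times e_3),\qquad r_3=-\bar\zeta\nabla b_3^* .
\]
Subtracting the equations gives \eqref{lin} with $S=1$, $\dot g_1=\dot g_2=0$, $\rho=0$ and $A=\int_0^1\mathfrak a'(\nabla_h\eta^*+s\nabla_h\zeta)\,ds$. The $R_i$ are linear combinations of $\dot u,\dot b,\dot\jmath,\nabla\bar\zeta,\dt\bar\zeta$ with coefficients that are $O(\ell)$ pointwise.

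Put $\Lambda^2=\norm{\dot u}_0^2+\norm{\dot b}_0^2+\norm{\dot\jmath}_0^2+\abs\zeta_1^2$. By \eqref{ntrace}, $\abs{\dt\zeta}_{-1/2}\ls\norm{\dot v}_0\ls\Lambda$, so Lemma \ref{key} applies. Here $\I$ is comparable to $\norm{\dot u}_0^2+\norm{\dot b}_0^2+\abs\zeta_1^2$, and therefore
\[
\dtt\I+\kappa\norm{\dot\jmath}_0^2\ls\ell\big(\I+\norm{\dot\jmath}_0^2\big).
\]
As $\ell$ is small and $\I(t_0)=0$, Gronwall's inequality gives $\I=0$ on $[t_0,t_1]$. The pressures then agree as well. By continuity, the two solutions agree for as long as both exist.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytic tools}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Extensions}

The extension $\bar f$ is the one used in \cite{WX}. For $x_3\le0$ it multiplies $\hat f(\xi)$ by $e^{2\pi|\xi|x_3}$. For $x_3>0$ it multiplies $\hat f(\xi)$ by a fixed linear combination of exponentials $e^{-\lambda|\xi|x_3}$, chosen so that sufficiently many derivatives match at $x_3=0$. The result is multiplied by a smooth function of $x_3$ that equals $1$ at $0$ and vanishes at $\pm1$. This operation commutes with $\p^\alpha$, and Parseval's identity gives
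\begin{equation}\label{ext}
\norm{\bar f}_{H^k(\Omega)}\ls\abs f_{k-1/2},\qquad0\le k\le m+2 .
\end{equation}

\begin{lem}\label{timeext}
Let $f_i\in H^{s-i}(\mathbb T^d)$ for $0\le i\le k$. There is $f$ on $[0,\infty)\times\mathbb T^d$ with $\dt^if(0)=f_i$ for $i\le k$, with $\dt^if(0)=0$ for $i>k$, and with $\dt^lf\in C_tH^{s-l}\cap L^2_tH^{s-l+1/2}$ for all $l\ge0$. These norms are bounded by those of the $f_i$.
\end{lem}

\begin{proof}
Take $\hat f(t,\xi)=\chi(t\langle\xi\rangle)\sum_it^i\hat f_i(\xi)/i!$. Then $|\dt^l\hat f|\le C_l\sum_i\langle\xi\rangle^{l-i}|\hat f_i|$, and $\hat f$ vanishes for $t\langle\xi\rangle\ge1$.
\end{proof}

The lemma also applies on $\Omega_-$, after extending the $f_i$ to a three-dimensional torus.

\subsection{Product estimates}

In dimension $d$, multiplication is bounded from $H^{s_1}\times H^{s_2}$ to $H^r$ if $0\le r\le\min\{s_1,s_2\}$ and $s_1+s_2>r+d/2$. With the Leibniz rule, this gives
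\begin{gather}
\sum_{i\le l}\norm{\dt^i(fg)}_{k-i}\ls\sum_{i\le l}\norm{\dt^if}_{m-i}\sum_{i\le l}\norm{\dt^ig}_{k-i},\qquad l\le k\le m,\label{prod}\\
\tn{fg}_k\ls\tn f_k\tn g_{N+2}+\tn f_{N+2}\tn g_k,\qquad k\le m+1 .\label{tame}
\end{gather}
Compositions with smooth functions are estimated in the same way, by the chain rule.

\subsection{Trace, Poincar\'e and Hodge-type inequalities}

For divergence free $Z\in L^2(\Omega_-)$, the divergence theorem gives
\begin{equation}\label{ntrace}
\abs{Z_3}_{-1/2}\ls\norm Z_0 .
\end{equation}
For $f\in H^1(\Omega_-)$ vanishing on $\Sigma_-$, integration along lines parallel to $\bar B$ gives
\begin{equation}\label{poin}
\norm f_0+\abs f_0\ls\norm{\bar B\cdot\nabla f}_0 .
\end{equation}
The derivative $\p_3w$ is a linear combination of $\nabla_hw$, $(\curl w)_h$ and $\Div w$. Using this repeatedly gives, in $\Omega_\pm$ and for $r\ge1$,
\begin{equation}\label{hodge}
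\norm w_r\ls\norm w_{0,r}+\norm{(\curl w)_h}_{r-1}+\norm{\Div w}_{r-1}.
\end{equation}
Interpolation in $x_3$ for each horizontal Fourier mode gives, for $\theta>0$,
\begin{equation}\label{interp}
\norm f_{r-1}\le\theta\norm f_r+C_\theta\norm f_0,\qquad\norm{\nabla_hf}_{r-1}\le\theta\norm f_r+C_\theta\norm f_{0,r}.
\end{equation}

\subsection{A commutator estimate}

\begin{lem}\label{skew}
Let $A$ be a symmetric matrix and $X$ a vector field on $\mt$. Uniformly in $\epsilon$, and also for $S=1$,
\[
\Big|\int_{\mt}Aw\cdot S(X\cdot\nabla_hw)\Big|\ls\norm A_{W^{1,\infty}}\norm X_{W^{1,\infty}}\abs w_0^2 .
\]
\end{lem}

\begin{proof}
Friedrichs' lemma states that $\abs{[S,f]\nabla_hw}_0\ls\norm{\nabla_hf}_{L^\infty}\abs w_0$. So, modulo operators on $L^2$ with the stated bound, $AS(X\cdot\nabla_h)$ equals $A(X\cdot\nabla_h)S$ and its adjoint equals $-A(X\cdot\nabla_h)S$. Its symmetric part is therefore bounded.
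\end{proof}

\subsection{Linear evolution equations}\label{app_lin}

Let $a\in L^1_tH^m(\Omega_-)$ be Lipschitz and tangent to $\p\Omega_-$, so that its flow preserves $\Omega_-$. For $w_0\in H^m$ and $f\in L^1_tH^m$, the problem $D_tw=f$, $w(0)=w_0$ has a unique solution in $C_tH^m$, bounded in terms of these norms. This follows by extension from the whole-space result \cite[Chapter 3]{BCD}. If $w\in C_tL^2$, $D_tw\in L^1_tL^2$ and $\phi$ is a Lipschitz weight, composition with the flow gives
\begin{equation}\label{transid}
\dtt\int_{\Omega_-}\phi|w|^2=2\int_{\Omega_-}\phi\,w\cdot D_tw+\int_{\Omega_-}\big(\dt\phi+\Div(\phi a)\big)|w|^2 .
\end{equation}

In the last lemma $\mu\in W^{2,\infty}_tL^\infty(\Omega)$ is symmetric and uniformly positive, a prime denotes $\dt$, and $\langle\mathcal Az,\psi\rangle=\kappa(\mu^{-1}\curl z,\curl\psi)$ for $z,\psi\in\VV$. Fields in $L^2(\Omega)$ act on $\VV$ through the $L^2$ product.

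\begin{lem}\label{lions}
Let $k\ge0$.
\begin{enumerate}
\item For $z_0\in\HH$ and $f\in L_t^2\VV^*$, the problem $(\mu z)'+k\mu'z+\mathcal Az=f$, $z(0)=z_0$ has a unique solution $z\in L^2_t\VV\cap C_t\HH$. Every $z\in L_t^2\VV$ with $(\mu z)'\in L^2_t\VV^*$ belongs to $C_t\HH$ and satisfies
\begin{equation}\label{parid}
\dtt(\mu z,z)=2\langle(\mu z)',z\rangle-(\mu'z,z).
\end{equation}
\item Suppose also that $f'\in L^2_t\VV^*$, that $z_0\in\VV$, and that some $z_1\in\HH$ satisfies $\mu z_1+(k+1)\mu'z_0+\mathcal Az_0=f$ in $\VV^*$ at $t=0$. Then $z'\in L^2_t\VV\cap C_t\HH$ and $z'(0)=z_1$.
\end{enumerate}
In both cases the norms of the solution are bounded in terms of those of the data.
\end{lem}

\begin{proof}
Part (1) is Lions' theorem on variational parabolic equations, with its energy identity; see \cite{L} and \cite[Chapter III]{Sh}. For (2), use Galerkin spaces containing $z_0$, and start the approximations $z^\nu$ from $z_0$. Then $(z^\nu)'(0)$ is the projection of $z_1$ for the scalar product $(\mu(0)\cdot,\cdot)$, so it converges to $z_1$ in $\HH$. Differentiating the Galerkin system and testing with $(z^\nu)'$ bounds $(z^\nu)'$ in $L^\infty_t\HH\cap L_t^2\VV$. In the limit, $z'$ solves the differentiated equation with initial value $z_1$, and (1) applies to it.
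\end{proof}

\end{document}
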